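\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\Lang}{\mathcal L}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Nilpotent registers and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{group automaton; word problem; Heisenberg group; nilpotent group;
recursively enumerable language; counter automaton}
\subjclass[2020]{20F10; 20F18; 68Q45}

\begin{abstract}
We study nondeterministic finite automata with a register that holds an element of a
nilpotent group. We prove that automata over a suitable direct power of the integer
Heisenberg group accept every recursively enumerable language, and hence the word problem
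of every finitely presented group. So the algebraic characterizations known for free and
for abelian registers do not extend to nilpotent registers, even in class two. They do
extend when the commutator subgroup of the register group is cyclic. In particular, the
word problem of a group is accepted by a Heisenberg automaton exactly when the group
virtually embeds in the Heisenberg group. These results answer a question of Salehi,
D'Alessandro and Say. We also show that counter automata with zero tests accept, in time
$n^{1+o(1)}$, exactly the word problems of virtually abelian groups, and in time
$O(n^\alpha)$, for any fixed $\alpha>1$, exactly those of virtually nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

In this article we ask which groups have word problem accepted by a $G$-automaton when $G$
is nilpotent. A $G$-automaton is a finite automaton that multiplies a register by elements
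of the group $G$, never reads the register, and accepts only if it has returned to the
identity. We find that there are two very different answers. Let $H_3$ be the integer
Heisenberg group. For some $k$, the $H_3^k$-automata accept all recursively enumerable
languages (Theorem~\ref{thm:universal}). In contrast, if the commutator subgroup of $G$ is
virtually cyclic, then the word problem of $H$ is accepted by a $G$-automaton if and only
if $H$ is virtually a quotient of a subgroup of $G$ (Theorem~\ref{thm:cyclic}). We also
treat abelian registers whose coordinates may be tested for zero, and determine the word
problems they accept in linear and in polynomial time (Theorem~\ref{thm:counter}).

Kambites \cite{Kambites} proved that the word problem of $H$ is accepted by a
\emph{deterministic} $G$-automaton if and only if $H$ virtually embeds in $G$. Elder,
Kambites and Ostheimer \cite{EKO} asked how far this extends to nondeterministic automata.
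It extends when $G$ is free of rank at least two, by the theorem of Muller and Schupp
\cite{MS, Dunwoody}. It also extends when $G$ is virtually abelian; this is the main result
of \cite{EKO}, and Yuyama \cite{Yuyama} gave a second proof. It fails for
$G=F_2\times F_2$, whose automata accept all recursively enumerable languages \cite{MSt}.
Salehi, D'Alessandro and Say \cite{SDS} used growth to show that an automaton over a
nilpotent group cannot accept the word problem of $F_2$ in polynomial time. They asked
whether their theorem holds without the time bound, and in particular whether any
$H_3$-automaton accepts this word problem. By our results the time bound can be dropped
for $H_3$, and cannot be dropped for $H_3^k$. For counters that are not blind, the word
problems were classified by Herbst \cite{Herbst} for one counter, by Holt, Owens and Thomas
\cite{HOT} for intersections of one-counter languages, and by Rino Nesin and Thomas
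\cite{RNT} for Petri nets. Theorem~\ref{thm:counter} allows any number of counters with
zero tests, and covers the quasi-realtime languages of Book and Ginsburg \cite{BG}.

Section~\ref{sec:defns} collects the definitions. In Section~\ref{sec:universal} we show
that a power of $H_3$ is universal, and in Section~\ref{sec:cyclic} we treat registers with
cyclic commutator subgroup. Section~\ref{sec:counter} concerns counter automata. In
Section~\ref{sec:egs} we give two examples that limit possible improvements of
Theorem~\ref{thm:cyclic}.

\section{Background and Definitions}\label{sec:defns}

\subsection{Group automata}

If $H$ is a group with a finite nonempty symmetric generating set, its \emph{word problem}
$\WP(H)$ is the set of words in the generators that represent the identity.

\begin{defn}[$G$-automaton]
Let $G$ be a group and $\Sigma$ a finite alphabet. A \emph{$G$-automaton} is a finite
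directed graph with a start vertex and a set of accept vertices, whose edges are labeled by
elements of $(\Sigma\cup\{\e\})\times G$. A directed path $P$ \emph{reads} the
concatenation of its first labels, and its \emph{value} $\val(P)$ is the product of its
second labels. The path is \emph{accepting} if it leads from the start vertex to an accept
vertex and has value $1$. The automaton accepts the words read by its accepting paths.
We write $\Lang(G)$ for the class of languages accepted by $G$-automata.
\end{defn}

No bound is placed on the number of $\e$-edges in a path. We use the following standard
facts; see \cite[Theorem 6.2]{Gilman} and \cite[Propositions 1 and 2]{EKO}.

\begin{lem}\label{lem:closure}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item $\Lang(G)$ is closed under rational transductions, and in particular under inverse
homomorphism and left quotient by a word.
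\item If $K\le G$ then $\Lang(K)\subseteq\Lang(G)$, with equality if $K$ has finite index.
\item Whether $\WP(H)\in\Lang(G)$ does not depend on the generating set of $H$, and is
unchanged when $H$ is replaced by a subgroup of finite index.
\end{enumerate}
\end{lem}

\subsection{Counter automata}

\begin{defn}[counter automaton]
A \emph{$k$-counter automaton} is a $\Z^k$-automaton whose edges add vectors in
$\{-1,0,1\}^k$, and in which an edge may also carry \emph{tests}, each requiring a
specified counter to be zero, or to be nonzero. An \emph{accepting run} is an accepting
path along which all tests are satisfied. A \emph{configuration} is a vertex together with
the values of the counters. The automaton \emph{works in time $T$} if every accepted word
of length $n$ has an accepting run with at most $T(n)$ edges.
\end{defn}

Time $n^{1+o(1)}$ means time $O(n^{1+\eta})$ for every $\eta>0$. A quasi-realtime
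automaton, in which the number of consecutive $\e$-moves is bounded, works in linear time.

\subsection{The Heisenberg group}

We identify $H_3$ with $\Z^3$ under the multiplication
\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'),\]
and put $X=(1,0,0)$, $Y=(0,1,0)$ and $Z=(0,0,1)$. Two elements commute if and only if
their projections $(a,b)$ and $(a',b')$ are linearly dependent. It is well known that a
finitely generated virtually nilpotent group is either virtually abelian or contains $H_3$.

\section{A power of the Heisenberg group is universal}\label{sec:universal}

A nilpotent group has polynomial growth, so a short path cannot record its input in the
register. We therefore pad the input with very long strings of $\e$-moves. The automaton
has no control over the lengths of these strings, and the main point is to choose lengths
for which no other input, however it is padded, gives the same register value.

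\subsection{Paddings}

Let $\Delta=\{0,1,x,y\}$. For a word $W$ and distinct letters $p,q$, let $|W|_p$ be the
number of occurrences of $p$ in $W$. Let $[pq]_W$ be the number of pairs of positions $i<j$
at which $W$ has the letters $p$ and $q$ respectively. These are binomial coefficients of
words, as in \cite{RS}. The map $W\mapsto(|W|_p,|W|_q,[pq]_W)$ is a monoid homomorphism to
$H_3$. Taking all twelve ordered pairs of distinct letters gives a homomorphism
$\Phi:\Delta^*\to H_3^{12}$.

\begin{defn}[padding]
Put $z_j=x$ for odd $j$ and $z_j=y$ for even $j$. A \emph{padding} of
$w=a_1\cdots a_n\in\{0,1\}^*$ is a word
\[z_1^{m_1}a_1z_2^{m_2}a_2\cdots a_nz_{n+1}^{m_{n+1}}\qquad\text{with all }m_j\ge0.\]
\end{defn}

\begin{lem}\label{lem:padding}
There is a computable sequence $M_1,M_2,\dots$ of positive integers with the following
property. Let $\widehat w$ be the padding of $w$ with exponents $m_j=M_j$. If $W'$ is any
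padding of a word $w'$, and $\Phi(W')=\Phi(\widehat w)$, then $w'=w$.
\end{lem}

\begin{proof}
We first ignore the difference between $0$ and $1$, and write $\#$ for both. Given
exponents $m_1,m_2,\dots$, put $U_k=z_1^{m_1}\#z_2^{m_2}\#\cdots\#z_k^{m_k}$ and
\[\beta_k=[z_k\#]_{U_k},\quad \gamma_k=[z_{k+1}\#]_{U_k},\quad
\delta_k=[z_kz_{k+1}]_{U_k},\quad P_k=|U_k|_{z_{k+1}},\quad T_k=|U_k|_{z_k}.\]
The quadruple $s_k=(\beta_k,\gamma_k,\delta_k,P_k)$ depends only on $m_1,\dots,m_{k-1}$.
An occurrence of $z_k$ that precedes some $z_{k+1}$ also precedes some $\#$, so
\begin{equation}\label{eq:delta}
0\le\delta_k\le\beta_kP_k .
\end{equation}
Since $U_{k+1}=U_k\#z_{k+1}^{m_{k+1}}$ and $z_{k+2}=z_k$, we have
\begin{equation}\label{eq:rec}
s_{k+1}=(\gamma_k+P_k,\ \beta_k+T_k,\ P_kT_k-\delta_k,\ T_k).
\end{equation}

Define $M_k$ recursively as the least positive integer such that
\begin{enumerate}
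\item $M_k>\beta_k(\gamma_k+P_k)$, where the right side is computed from
$M_1,\dots,M_{k-1}$;
\item $S_k>S_1+\dots+S_{k-1}$, where $S_j=M_1+\dots+M_j$.
\end{enumerate}
From now on unprimed quantities refer to the exponents $M_j$, and primed quantities to
arbitrary exponents $m_j'\ge0$.

We claim that $s_k'=s_k$ implies $m_j'=M_j$ for all $j<k$. For $k=1$ there is nothing to
prove. Suppose $s_{k+1}'=s_{k+1}$. By \eqref{eq:rec} we have $T_k'=T_k$,
$\beta_k'=\beta_k$, $P_k'\le\gamma_k+P_k$, and
\[(P_k-P_k')T_k=\delta_k-\delta_k'.\]
By \eqref{eq:delta}, both $\delta_k$ and $\delta_k'$ lie between $0$ and
$\beta_k(\gamma_k+P_k)$, which is less than $M_k\le T_k$. Hence $P_k'=P_k$ and
$\delta_k'=\delta_k$, and then $\gamma_k'=\gamma_k$. Thus $s_k'=s_k$. By induction
$m_j'=M_j$ for $j<k$, and $T_k'=T_k$ gives $m_k'=M_k$. This proves the claim.

Now suppose $\Phi(W')=\Phi(\widehat w)$. Then $w$ and $w'$ have the same length $n$, and
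$s_{n+1}'=s_{n+1}$. So the first $n$ exponents of $W'$ are $M_1,\dots,M_n$. For a padding
of $a_1\cdots a_n$ with these exponents,
\[[x1]+[y1]=\sum_{j\,:\,a_j=1}S_j .\]
By condition (2), distinct sets of indices give distinct sums. Therefore $w'=w$.
\end{proof}

\subsection{Testing the register}

The next lemma uses the encoding of Diophantine equations by which K\"onig, Lohrey and
Zetzsche \cite{KLZ} proved the knapsack problem undecidable in a power of $H_3$. We give
the proof in the form we need.

\begin{lem}\label{lem:dioph}
Let $R\subseteq H_3^r$ be recursively enumerable. Then there are $s\ge0$ and
$g_0,\dots,g_N\in H_3^r\times H_3^s$ such that
\[R=\{g \mid (g,1)=g_0g_1^{e_1}\cdots g_N^{e_N}\text{ for some }e_1,\dots,e_N\in\Z\}.\]
\end{lem}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively
enumerable subset of $\Z^{3r}$ is a projection of the set of integer zeros of an integer
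polynomial. After adding variables, $R$ is the projection to the first $3r$ coordinates of
the set of integer solutions $(t_1,\dots,t_n)$ of a finite system, in which each equation
is either affine or of the form $t_it_j=t_l$.

We build a list $g_1,\dots,g_N$, in which each element is trivial in every direct factor
not mentioned.
\begin{enumerate}
\item For each variable $t_i$ list the identity element, and call its exponent $t_i$.
\item For each of the first $r$ factors list $Y,X,Z$ in that factor. We have
$Y^bX^aZ^c=(a,b,c)$, and we require $a,b,c$ to equal the three variables belonging to this
factor.
\item For each equation $t_it_j=t_l$ take a new factor, and list $X,Y,X^{-1},Y^{-1},Z^{-1}$
in it. We have $X^aY^bX^{-a'}Y^{-b'}Z^{-c}=1$ if and only if $a'=a$, $b'=b$ and $c=ab$. We
require $(a,b,c)=(t_i,t_j,t_l)$.
\end{enumerate}
Each of these requirements, and each affine equation of the system, has the form
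$\lambda_0+\sum_i\lambda_ie_i=0$ in the exponents. Impose it by taking one more factor, in
which $g_i$ has component $Z^{\lambda_i}$ for $0\le i\le N$. All other components of $g_0$
are trivial.
\end{proof}

\begin{thm}\label{thm:universal}
There is an integer $k$ such that $\Lang(H_3^k)$ is the class of all recursively enumerable
languages.
\end{thm}

\begin{proof}
Every language in $\Lang(H_3^k)$ is recursively enumerable, since the accepting paths can
be listed.

Let $L\subseteq\{0,1\}^*$ be recursively enumerable, and apply Lemma~\ref{lem:dioph} to
\[R=\{\Phi(\widehat w)^{-1}\mid w\in L\}\subseteq H_3^{12}.\]
We define an automaton over $H_3^{12}\times H_3^s$ that works in two phases. The first
phase has two vertices, with $\e$-loops labeled $(\Phi(x),1)$ and $(\Phi(y),1)$
respectively, and starts at the first of them. Reading $a\in\{0,1\}$ multiplies the
register by $(\Phi(a),1)$ and moves to the other vertex. From either vertex an $\e$-edge
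labeled $g_0$ leads to the second phase. This is a chain of $N$ vertices joined by
$\e$-edges of trivial value. The $i$th vertex carries $\e$-loops labeled $g_i^{\pm1}$, and
the last is the only accept vertex.

A word $w'$ is accepted if and only if it has a padding $W'$ with $\Phi(W')^{-1}\in R$. By
Lemma~\ref{lem:padding} this holds if and only if $w'\in L$. So $L\in\Lang(H_3^{12+s})$.

To obtain one exponent for all languages, choose $k$ so that $\Lang(H_3^k)$ contains
\[L_0=\{1^e0w\mid\text{the $e$th Turing machine accepts }w\in\{0,1\}^*\}.\]
Let $L\subseteq\Sigma^*$ be recursively enumerable and let $f:\Sigma^*\to\{0,1\}^*$ be an
injective homomorphism. Then $L=\{w\mid 1^e0f(w)\in L_0\}$ for some $e$, so
$L\in\Lang(H_3^k)$ by Lemma~\ref{lem:closure}(1).
\end{proof}

\begin{cor}
Let $k$ be as in Theorem~\ref{thm:universal}, and let $G$ be finitely generated and
virtually nilpotent, but not virtually abelian. A finitely generated group has word problem
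accepted by a $G^k$-automaton if and only if it is recursively presented.
\end{cor}

\begin{proof}
The group $G^k$ contains $H_3^k$ and has solvable word problem. So $\Lang(G^k)$ is the
class of recursively enumerable languages.
\end{proof}

\section{Registers with cyclic commutator subgroup}\label{sec:cyclic}

The proof of Theorem~\ref{thm:universal} rests on long paths whose value determines the
word they read. In this section we show that when the commutator subgroup is cyclic, a path
that uses every edge of a graph often enough can be rearranged to contain any prescribed
subpath, without changing its value.

\subsection{Rearranging paths}

Throughout this subsection $G$ is a torsion-free nilpotent group with cyclic commutator
subgroup $\langle z\rangle$, which is then central. Define $\omega:G\times G\to\Z$ by
$gh=hgz^{\omega(g,h)}$, with $\omega=0$ if $z=1$. This map is alternating, and is a
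homomorphism in each argument. Let $\Gamma$ be a finite strongly connected directed graph
with $v$ vertices and $m\ge1$ edges, labeled by elements of $G$, and fix a vertex $q$.
Paths are directed, and we write $\omega(P,P')$ for $\omega(\val(P),\val(P'))$.

\begin{defn}[rearrangement]
A path $P'$ is a \emph{rearrangement} of $P$ if it has the same endpoints and uses each
edge equally often. In this case $\val(P')=\val(P)z^{d(P,P')}$ for an integer $d(P,P')$,
taken to be $0$ if $z=1$. We call $P'$ \emph{higher} or \emph{lower} than $P$ if $d(P,P')$
is positive or negative respectively.
\end{defn}

Since $z$ is central, replacing a subpath $P$ of a longer path by $P'$ multiplies the value
of the longer path by $z^{d(P,P')}$.

\begin{defn}[rich path]
A path is \emph{$n$-rich} if it is a concatenation of $n$ paths, each using every edge of
$\Gamma$. A \emph{circuit} is a closed path at $q$ that uses every edge. It is \emph{short}
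if its length is at most $\ell=(m+1)v$.
\end{defn}

Note that a $(2n+1)$-rich path contains a concatenation of $n$ circuits: cut it at one
visit to $q$ in each odd-numbered piece.

\begin{lem}\label{lem:euler}
If $U$ is a closed path at $q$, then any concatenation $P$ of more than $|U|$ circuits has
a rearrangement that begins with $U$.
\end{lem}

\begin{proof}
Remove the edges of $U$ from the multiset of edges of $P$. What remains contains every edge
of $\Gamma$, and has equal in-degree and out-degree at each vertex. By Euler's theorem it
is traversed by a closed path at $q$.
\end{proof}

The set of all integers $d(P,P')$ is a subgroup $d_0\Z$ of $\Z$, because any two paths can
be joined by a third. Fix a path $V$ and a rearrangement $V'$ with $d(V,V')=d_0$. After
extending both in the same way, we may assume that they are closed paths at $q$.

\begin{lem}\label{lem:room}
If $d_0\ne0$, there is an $n_0$ such that every concatenation of $n_0$ short circuits has
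both a higher and a lower rearrangement.
\end{lem}

\begin{proof}
The loop $V'V^{-1}$ is trivial in $H_1(\Gamma)$, so it lies in the commutator subgroup of
$\pi_1(\Gamma,q)$. Its value is nontrivial. Since $\Gamma$ is strongly connected,
$\pi_1(\Gamma,q)$ is generated by directed closed paths. Hence there are closed paths
$c,c'$ at $q$ with $\omega(c,c')\ne0$.

Let $Q$ be a circuit. By Lemma~\ref{lem:euler}, some power $Q^t$ has a rearrangement
$cc'c''$. If $(c_1,c_2,c_3)$ is any ordering of $c,c',c''$, then
\[d(Q^{tn},c_1^nc_2^nc_3^n)=\lambda\binom n2+O(n),\qquad
\text{where }\lambda=\sum_{i<j}\omega(c_i,c_j).\]
The orderings $(c,c',c'')$ and $(c',c,c'')$ give different values of $\lambda$, and
reversing an ordering changes the sign of $\lambda$. So $\lambda$ takes both signs, and all
sufficiently large powers of $Q$ have higher and lower rearrangements. Choose $p$ so that
this holds for $Q^p$ for each of the finitely many short circuits $Q$. Then choose $n_0$ so
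that any list of $n_0$ short circuits contains $p$ equal ones.

Suppose a concatenation of $n_0$ short circuits has no higher rearrangement, and let $Q$
occur $p$ times in it. Consider a subpath $Q^aRQ^b$ with $a,b\ge1$. Replacing it by
$RQ^{a+b}$ or by $Q^{a+b}R$ changes the exponent of $z$ by $a\,\omega(R,Q)$ or by
$-b\,\omega(R,Q)$. Neither is positive, so both are zero. We can therefore gather the $p$
copies of $Q$ without changing the value. But $Q^p$ has a higher rearrangement, a
contradiction. The argument for lower rearrangements is the same.
\end{proof}

In the next proof we merge powers of a cycle, a device also used by Bodart \cite{Bodart}
and Shafrir \cite{Shafrir} in their work on membership problems.

\begin{prop}[Insertion]\label{prop:insert}
Let $U$ be a closed path at $q$. For all sufficiently large $n$, every $n$-rich path has a
rearrangement with the same value that contains $U$ as a subpath.
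\end{prop}

\begin{proof}
If $d_0=0$ this follows from Lemma~\ref{lem:euler}, so assume $d_0\neq0$. We make the
following choices, in this order.
\begin{enumerate}
\item Let $\kappa$ be the number of simple cycles of $\Gamma$, counted up to rotation.
\item Let $F$ be a closed path at $q$ that visits every vertex.
\item Let $n_0$ be given by Lemma~\ref{lem:room}.
\item Let $B$ bound $|d(P,P')|$ for all paths $P$ of length at most
$\max\{n_0\ell,\,|F|+v+1\}$.
\item Let $U^*=FU^2V^{B+1}(V')^{B+1}$, and let $n_1=|U^*|+1$.
\item Let $C$ bound $|d(P,P')|$ for all paths $P$ of length at most $n_1\ell$.
\item Let $N=n_1+Cn_0$.
\end{enumerate}
It suffices to treat a concatenation $P$ of $(2\kappa+1)N$ circuits. In each of these
circuits mark one occurrence of every edge.

\medskip
\noindent\textbf{Step 1: collecting cycles.}
A \emph{block} is a power of a simple cycle, and its \emph{type} is that cycle up to
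rotation. We maintain a path $K$, obtained by deleting cycles of unmarked edges from the
circuits of $P$, and two rearrangements $P^-$ and $P^+$ of $P$, such that
\begin{itemize}
\item each of $P^\pm$ is obtained by inserting, at positions of $K$, at most one block of
each type;
\item for each type, the exponent is the same in $P^-$ and in $P^+$;
\item $d(P,P^-)\le0\le d(P,P^+)$.
\end{itemize}
Initially $K=P^-=P^+=P$.

Suppose some circuit of $K$ has a subpath $c$ that is a simple cycle, contains no marked
edge, and has no block of $P^-$ or $P^+$ inserted strictly inside it. Delete $c$ from $K$,
and regard it as a new block in both $P^-$ and $P^+$. If there was already a block of this
type, each of these paths now has the form $R_0c_1^iR_1c_2^{t-i}R_2$, where $c_1$ and $c_2$
are rotations of $c$. Since $\val(c_2)=\val(c_1)z^e$ for some $e$, the value of such a path
is
\[\val(R_0)\,\val(R_1)\,\val(c_1)^t\,\val(R_2)\,z^{\,i\omega(c_1,R_1)+(t-i)e}.\]
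The exponent of $z$ is an affine function of $i$. So by changing $i$ to $0$ or to $t$ we
can merge the two blocks of $P^+$ without lowering it. Likewise we merge the two blocks of
$P^-$ without raising it. The three conditions are preserved.

Repeat this until no such $c$ remains. Divide $K$ into $2\kappa+1$ stretches, each made of
$N$ consecutive circuits. There are at most $2\kappa$ blocks in all, so some stretch $S$
has no block strictly inside it. Thus $S$ is a subpath of both $P^-$ and $P^+$. Each
circuit of $S$ consists of $m$ marked edges and at most $m+1$ segments without repeated
vertices, and so is short.

\medskip
\noindent\textbf{Step 2: inserting $U^*$.}
By Lemma~\ref{lem:euler}, the first $n_1$ circuits of $S$ have a rearrangement beginning
with $U^*$. Make this replacement in $P^-$ and $P^+$, and call the results $P_1^-$ and
$P_1^+$. Then $d(P,P_1^-)\le C$ and $d(P,P_1^+)\ge-C$.

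The rest of $S$ consists of $C$ groups of $n_0$ short circuits. Using
Lemma~\ref{lem:room}, replace each group by a lower rearrangement in $P_1^-$ and by a
higher one in $P_1^+$. The resulting paths $P_2^\pm$ satisfy
\[d(P,P_2^-)\le0\le d(P,P_2^+).\]

\medskip
\noindent\textbf{Step 3: interpolating.}
Call it a \emph{small move} to rearrange a subpath of length at most
$\max\{n_0\ell,\,|F|+v+1\}$. A small move changes the exponent of $z$ by at most $B$. By
Step 2, $P_2^-$ is joined to $P_1^-$, and $P_1^+$ to $P_2^+$, by small moves. We now join
$P_1^-$ to $P_1^+$.

Leaving the copy of $F$ aside, we can pass from $P_1^-$ to $P_1^+$ by transferring simple
cycles, one at a time, from the blocks of $P_1^-$ to the places of the blocks of $P_1^+$.
We use $F$ to carry them. Let $L$ be a closed path of length at most $|F|+v$ that visits
every vertex, and let $f$ be an edge following it. Then $Lf$ can be rearranged as $fL'$,
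where $L'$ is a rotation of $L$. So $L$ can slide along a path, in either direction, by
small moves. To transfer a cycle $c$, slide $F$ next to $c$. Slide the closed path formed
by the two of them to the destination. There rearrange it as the required rotation of $c$
followed by a rotation of $F$. After the last transfer, return $F$ to its place.

In the resulting sequence of small moves from $P_2^-$ to $P_2^+$, some path $P_3$ has
$|d(P,P_3)|\le B$. In $P_3$ the subpath $U^2V^{B+1}(V')^{B+1}$ is intact, except that the
sliding closed path may be inserted at one place in it. So $P_3$ contains, as disjoint
subpaths, a copy of $U$, $B$ copies of $V$ and $B$ copies of $V'$. Finally, $d(P,P_3)$ is a
multiple of $d_0$. Replacing at most $B$ copies of $V$ by $V'$, or of $V'$ by $V$, gives a
rearrangement of $P$ that has the same value and contains $U$.
\end{proof}

\subsection{The word problem}

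We now obtain a homomorphism from the closed paths at a vertex. This use of closed paths,
together with Neumann's covering lemma, follows Yuyama's treatment of abelian registers
\cite{Yuyama}.

\begin{thm}\label{thm:cyclic}
Let $G$ be a finitely generated group with a nilpotent subgroup of finite index whose
commutator subgroup is virtually cyclic. Let $H$ be a finitely generated group. Then
$\WP(H)$ is accepted by a $G$-automaton if and only if some subgroup of finite index in $H$
is a quotient of a subgroup of $G$.
\end{thm}

\begin{proof}
Suppose $\phi$ maps a subgroup of $G$ onto a subgroup $H_0$ of finite index in $H$. Every
subgroup of $G$ is finitely generated, so $\ker\phi$ is. Take an automaton with one vertex.
On reading a generator of $H_0$ it multiplies the register by a fixed preimage, and it has
$\e$-loops labeled by generators of $\ker\phi$ and their inverses. It accepts $\WP(H_0)$,
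so $\WP(H)\in\Lang(G)$ by Lemma~\ref{lem:closure}(3).

Conversely, let a $G$-automaton accept $\WP(H)$. By Lemma~\ref{lem:closure}(2) we may pass
to a subgroup of finite index, and assume that $G$ is torsion-free nilpotent with cyclic
commutator subgroup. For a path $P$, let $h(P)\in H$ be the element represented by the word
that $P$ reads.

Call a set of edges \emph{ample} if every word is read by some path that uses only these
edges and is a subpath of an accepting path. The set of all edges is ample, since $ww^{-1}$
is accepted for every word $w$. Let $\Gamma$ be a minimal ample set, regarded as a graph.
By minimality, for each edge $f$ of $\Gamma$ there is a word $w_f$ such that every subpath
of an accepting path that lies in $\Gamma$ and reads $w_f$ uses $f$. Applying ampleness to
the word $(\prod_fw_f)^n$, we see that for every $n$ some accepting path has an $n$-rich
subpath in $\Gamma$. In particular $\Gamma$ is strongly connected. Fix a vertex $q$ of
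$\Gamma$, and let $M$ be the monoid of closed paths at $q$ in $\Gamma$.

Suppose $U,U'\in M$ have the same value. By Proposition~\ref{prop:insert}, some accepting
path contains $U$. Replacing $U$ by $U'$ gives another accepting path. Both paths read
words that are trivial in $H$, so $h(U)=h(U')$. Hence $\phi(\val(U))=h(U)$ defines a monoid
homomorphism from $A=\val(M)$ to $H$.

The group $G$ has class at most two, so it satisfies $abba=baab$. Thus
$aA\cap bA\neq\emptyset$ for all $a,b\in A$, and the subgroup $\langle A\rangle=AA^{-1}$ is
the group of right fractions of $A$. Therefore $\phi$ extends to a homomorphism on
$\langle A\rangle$, given by $\phi(ab^{-1})=\phi(a)\phi(b)^{-1}$. Its image is
$H_0=\langle h(M)\rangle$.

It remains to show that $H_0$ has finite index. For each vertex $p$ of $\Gamma$ choose
paths $\alpha_p$ from $q$ to $p$ and $\beta_p$ from $p$ to $q$ in $\Gamma$. By ampleness,
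every element of $H$ is $h(P)$ for a path $P$ in $\Gamma$. If $P$ leads from $p$ to $p'$,
then $\alpha_pP\beta_{p'}\in M$. So
\[H=\bigcup_{p,p'}h(\alpha_p)^{-1}H_0\,h(\beta_{p'})^{-1},\]
a finite union of cosets of conjugates of $H_0$. By Neumann's lemma \cite{Neumann}, if a
group is a finite union of cosets of subgroups, then one of these subgroups has finite
index. Hence $H_0$ has finite index.
\end{proof}

\begin{cor}\label{cor:heis}
The word problem of a finitely generated group $H$ is accepted by an $H_3$-automaton if and
only if a subgroup of finite index in $H$ embeds in $H_3$. In particular, no
$H_3$-automaton accepts $\WP(F_2)$.
\end{cor}

\begin{proof}
Since $H_3$ is torsion-free of Hirsch length three, a proper quotient of a subgroup of
$H_3$ is nilpotent of Hirsch length at most two. Such a group is virtually $\Z^j$ with
$j\le2$, and $\Z^j$ embeds in $H_3$. Now apply Theorem~\ref{thm:cyclic}.
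\end{proof}

\section{Counter automata with zero tests}\label{sec:counter}

To show that blind counters cannot accept $\WP(H_3)$, Elder, Kambites and Ostheimer
\cite[Section 5]{EKO} interchange subwords of an accepted word. Zero tests prevent this in
general. In a fast run, however, there is a scale at which each counter is either small
enough to be treated as part of the state, or so large that it behaves as a blind counter.

\begin{prop}\label{prop:lower}
No counter automaton accepts $\WP(H_3)$ in time $n^{1+o(1)}$.
\end{prop}

\begin{proof}
Suppose that such an automaton exists, with $k$ counters and $s$ vertices. Substituting
fixed words for letters changes the running time only by constant factors, so we may take
the generators to be $X^{\pm1},Y^{\pm1}$. Let $r$ be a large power of $2$, and define
\[\theta_0=r,\qquad m_j=\theta_j^{2k+2},\qquad\theta_{j+1}=r^2m_j\qquad(0\le j\le k).\]
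Each $m_j$ is a power of $4$. Put $n=m_k$. Then $n=r^e$, where $e$ depends only on $k$.

Let $p_0,\dots,p_{n-1}$ be the discrete Hilbert curve in $\Z^2$. Consecutive points are
adjacent in the grid. For each $j$, if $\{0,\dots,n-1\}$ is divided into consecutive
\emph{windows} of $m_j$ indices, then the points of each window fill a square of
$\sqrt{m_j}\times\sqrt{m_j}$ grid points. Let $w$ be the word in $X^{\pm1},Y^{\pm1}$ that
traces this curve. For large $r$, the word $ww^{-1}$ has an accepting run with at most $nr$
edges. Let $c_0$ be its initial configuration, and for $0<t<n$ let $c_t$ be its
configuration just after the $t$th letter is read.

Call $t$ \emph{$j$-good} if no counter of $c_t$ has absolute value in
$(\theta_j,\theta_{j+1}]$. There are $k+1$ such intervals and only $k$ counters, so each
$t$ is $j$-good for some $j$. Fix $j$ such that at least $n/(k+1)$ indices are $j$-good,
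and consider the windows of length $m_j$.

Call a window \emph{fast} if the run uses at most $\theta_{j+1}$ edges between its first
and last configurations. The windows that are not fast contain at most
$m_j\cdot nr/\theta_{j+1}=n/r$ indices in all. So if $r\ge2k+2$, some fast window contains
at least $m_j/(2k+2)$ indices that are $j$-good.

At a $j$-good index, call a counter \emph{small} if its absolute value is at most
$\theta_j$, and \emph{large} otherwise. A large counter has absolute value greater than
$\theta_{j+1}$. The \emph{type} of the index records the vertex, the set of small counters,
and their values. There are at most $s(2\theta_j+2)^k$ types. So for large $r$, the number
of indices of some one type in our window is at least
\[\frac{\theta_j^{2k+2}}{(2k+2)\,s\,(2\theta_j+2)^k}>\theta_j^{k+1}=\sqrt{m_j}.\]
A line contains at most $\sqrt{m_j}$ points of the square. Hence there are $t_1<t_2<t_3$ of
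the same type in the window such that $p_{t_1},p_{t_2},p_{t_3}$ are not collinear.

Interchange the part of the run from $c_{t_1}$ to $c_{t_2}$ with the part from $c_{t_2}$ to
$c_{t_3}$. The small counters have the same values in these three configurations, so along
each part they take the same values as before. The two parts together have at most
$\theta_{j+1}$ edges, so the large counters are nonzero throughout, both before and after
the interchange. Thus all tests are still satisfied, and the two parts end in the
configuration $c_{t_3}$. We have obtained an accepting run.

The word it reads is obtained from $ww^{-1}$ by interchanging two adjacent subwords. Their
projections $p_{t_2}-p_{t_1}$ and $p_{t_3}-p_{t_2}$ are linearly independent, so they do
not commute in $H_3$. The new word is therefore nontrivial, a contradiction.
\end{proof}

\begin{thm}\label{thm:counter}
Let $H$ be a finitely generated group, and let $\alpha>1$.
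\begin{enumerate}
\item $\WP(H)$ is accepted by a counter automaton in time $O(n^\alpha)$ if and only if $H$
is virtually nilpotent.
\item $\WP(H)$ is accepted by a counter automaton in time $n^{1+o(1)}$ if and only if $H$
is virtually abelian. In this case it is accepted in quasi-realtime.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose a $k$-counter automaton accepts $\WP(H)$ in time $O(n^\alpha)$. We count
configurations, as in \cite{FMR} and \cite[Section 3]{ET}. For each $h\in H$ of length at
most $n$, choose a geodesic word $w_h$ and a shortest accepting run on $w_hw_h^{-1}$.
Record the configuration just after $w_h$ is read. If $h$ and $h'$ give the same
configuration, then $w_hw_{h'}^{-1}$ is accepted, so $h=h'$. Only $O(n^{\alpha k})$
configurations can occur. So $H$ has polynomial growth, and is virtually nilpotent by
Gromov's theorem \cite{Gromov}.

Conversely, a virtually nilpotent group $H$ has a subgroup of finite index that embeds in
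the group of $d\times d$ unitriangular integer matrices, for some $d$. The automaton keeps
the current coset in its finite control, and stores a matrix. Each input letter multiplies
this matrix by one of finitely many fixed matrices, which takes a bounded number of
additions and subtractions. On inputs of length $n$ all numbers involved are $O(n^d)$.

Fix an integer $D\ge d/(\alpha-1)$. The automaton first guesses a base $b\ge2$ and keeps it
in a counter. It stores each number as a sign and $D$ digits in base $b$, with one counter
for each digit, and rejects on overflow. With a fixed number of spare counters, an addition
or subtraction takes $O(b)$ steps. At the end it checks that the coset and the matrix are
trivial, and empties its counters. It accepts only trivial words, and accepts a trivial
word of length $n$ with some $b=O(n^{d/D})$. So it works in time $O(n^\alpha)$.

(2) If $H$ is virtually $\Z^k$, it suffices to keep the coset in the finite control and the
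element of $\Z^k$ in the counters, and this works in quasi-realtime. Conversely, suppose
$\WP(H)$ is accepted in time $n^{1+o(1)}$. By (1), $H$ is virtually nilpotent. If it is not
virtually abelian then it contains $H_3$. Substituting fixed words for $X^{\pm1}$ and
$Y^{\pm1}$ then gives a counter automaton that contradicts Proposition~\ref{prop:lower}.
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Quotients are needed}

The five-dimensional integer Heisenberg group $H_5$ has cyclic commutator subgroup and maps
onto $\Z^4$, so $\WP(\Z^4)\in\Lang(H_5)$. Its abelian subgroups have rank at most three.
Thus ``quotient of a subgroup'' cannot be replaced by ``subgroup'' in
Theorem~\ref{thm:cyclic}.

\subsection{A universal group of Hirsch length seven}

We have not computed the exponent in Theorem~\ref{thm:universal}. In class three there is a
small explicit example, because the register can replace zero tests by a sum of squares.
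Let $A$ be the additive group of integer linear combinations of the polynomials
$1,u_1,u_2,u_1^2,u_2^2$. Let $N=A\rtimes\Z^2$, with multiplication
\[(f(u),c)\,(f'(u),c')=(f(u)+f'(u+c),\ c+c').\]
This group is nilpotent of class three. Its commutator subgroup is generated by $1$, $2u_1$
and $2u_2$, and so is isomorphic to $\Z^3$.

\begin{prop}\label{prop:seven}
$\Lang(N)$ is the class of all recursively enumerable languages.
\end{prop}

\begin{proof}
By Minsky's encoding of counters as exponents of primes \cite[Chapter 14]{Minsky}, every
recursively enumerable language is accepted by a finite automaton that stores one positive
integer, initially $1$. The automaton may multiply or divide this integer by fixed primes,
and test its residues modulo those primes. Each such operation has the form ``replace
$pt+r$ by $p't+r'$'', where $t\ge0$ and $p,r,p',r'$ are constants.

With the integer in a first counter and $0$ in a second, the operation is performed as
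follows. Add $(-r,0)$, add $(-p,1)$ any number of times, and test that the first counter is
zero. Then add $(p',-1)$ any number of times, test that the second counter is zero, and add
$(r',0)$. The first counter is set to $1$ at the start, and is decremented any number of
times at the end. So the language is accepted by a $2$-counter automaton that never tests
for a counter being nonzero.

We turn this into an $N$-automaton. Adding $c$ to the counters becomes multiplication by
$(0,c)$. Testing counter $i$ becomes multiplication by $(u_i^2,0)$. If that counter has
value $c_i$, this adds $u_i^2+2c_iu_i+c_i^2$ to the first coordinate of the register. From
each accept vertex an $\e$-edge leads to a new vertex, which is now the only accept vertex.
It carries $\e$-loops labeled $(\pm u_i,0)$ and $(\pm u_i^2,0)$ for $i=1,2$.

An accepting path must reach the new vertex with both counters zero. The loops there can
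then cancel every term of the polynomial except the constant term, which they do not
change. This term is the sum of the squares of all the tested values. So the path can be
completed to an accepting path exactly when every test was satisfied. Thus $\Lang(N)$
contains every recursively enumerable language. The reverse inclusion holds because $N$ has
solvable word problem.
\end{proof}

So the conclusion of Theorem~\ref{thm:cyclic} holds for nilpotent groups whose commutator
subgroup has Hirsch length at most one, and can fail when it has Hirsch length three. We do
not know whether it can fail in Hirsch length two.

\end{document}
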